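\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Sam}{\mathcal{S}}
\newcommand{\pmax}{p_{\max}}
\newcommand{\dtv}{d_{TV}}

\title{A Simple Proof of the Lower Bound for\\ Testing Bigness of Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distribution over $n$ elements is \emph{$T$-big} if it gives every element probability at least $T$. Aliakbarpour, Gouleakis, Peebles, Rubinfeld and Yodpinyanee proved that testing bigness takes $\Omega(n\log^2(1/\epsilon)/\log n)$ samples. Their main theorem also bounds the largest probability in the hard instances, and underlies their lower bounds for testing monotonicity over posets.

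We give a short, self-contained proof of this theorem, with its full trade-off between the parameters and with the fixed threshold $T=1/(2n)$. The hard instances come from one application of the Poisson integral formula on the unit circle. They are indistinguishable by rejection sampling and a birthday bound. The proof needs no linear programming duality, polynomial approximation, Chebyshev polynomials or Poissonization.

\medskip
\textbf{Keywords:} Property Testing; Monotone Distributions; Moment Matching
\end{abstract}

\section{Introduction}

We study how many samples are needed to check that an unknown distribution has no light elements. The question arises in testing whether a distribution over a partially ordered set (poset) is \emph{monotone}, meaning that $p(u)\le p(v)$ whenever $u\preceq v$. Suppose that the poset is a matching, and that all its bottom vertices have the same probability. Then monotonicity says exactly that no top vertex falls below this threshold.

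Aliakbarpour, Gouleakis, Peebles, Rubinfeld and Yodpinyanee \cite{AGPRY19} named this property \emph{bigness}. For a parameter $L$, their main theorem provides big distributions and $\epsilon$-far distributions that take $\Omega(n^{1-1/L}\log^2(1/\epsilon)/L)$ samples to tell apart, and whose probabilities are all $O(L^2/(n\log^2(1/\epsilon)))$. From it they derive an $\Omega(n/\log n)$ lower bound for monotonicity over matchings, and lower bounds over the hypercube.

Their proof follows the method of Wu and Yang \cite{WY16,WY19}. The probabilities of the elements are drawn independently from one of two priors whose first $L$ moments agree. The priors solve an optimization problem, which is shown to be equivalent to an infinite-dimensional linear program. Three outside results then finish the argument: the duality between this program and polynomial approximation, the exact error of the best approximation to $1/x$, and a bound on the distance between Poisson mixtures with matching moments.

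\paragraph{Our results and approach:}
We prove the same theorem (Theorem~\ref{thm:main}). We keep the independent priors with matching moments, and replace the optimization problem and the three outside results by two short arguments.
\begin{enumerate}
\item We write the priors down directly. The value of an analytic function inside the unit disc is an average of its values on the circle. For a suitable rational function, this one identity matches all $L$ moments and gives the exact fraction of elements with probability zero.
\item We generate the samples by rejection sampling. If no element is proposed more than $L$ times, the two priors lead to \emph{identically} distributed observations. So the statistical distance is bounded by the probability of a multiple collision among uniform draws.
\end{enumerate}
The proof also fixes the threshold at $1/(2n)$, whereas in \cite{AGPRY19} it is $1/(\beta n)$ for some $\beta\le 1/\epsilon$ determined by the optimal solution. For completeness, Section~\ref{sec:mon} goes through the reductions of \cite{AGPRY19} to monotonicity testing.

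\paragraph{Other related work}
Monotonicity testing for distributions goes back to \cite{BKR04}, and to \cite{BFRV11} for general posets. Lower bounds by moment matching were developed in \cite{RRSS09,Val11}. For support size, Valiant and Valiant \cite{VV11} obtained the bound $\Omega(n/\log n)$, and Wu and Yang \cite{WY19} found the factor $\log^2(1/\epsilon)$. Recent treatments of support and image size \cite{BGY26,KMSS26} still obtain their priors by the method of \cite{WY19}. Canonne \cite{Can26} gives an exposition of moment matching via polynomials.

Closest to our first step are the explicit priors built for other problems. Canonne, Diakonikolas, Kane and Liu \cite{CDKL22} place them on the roots of a polynomial with a Chebyshev factor; see also \cite{CKZ24}. Wang \cite{Wan26} uses Lagrange interpolation weights on the perfect squares and a few extra nodes. The proofs in \cite{CDKL22,Wan26} estimate the weights node by node and use Poissonized samples, and their lemmas do not state the trade-off between $L$ and $\epsilon$ needed here. Like them, we split a signed measure into its positive and negative parts. The substitution $z+1/z$ behind our construction is classical in approximation theory, including for the function $1/x$ \cite{Tim63}. Complex analysis was used for lower bounds on related estimation problems in \cite{PSW17,PW19}.

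Our second step rests on the classical fact that $L$ tosses of a coin with a random bias depend only on the first $L$ moments of the bias; see, e.g., \cite{TKV17}. We have not seen it combined with rejection sampling to replace Poissonization. The quantum lower bounds of \cite{KMSS26} avoid Poissonization by other means, namely the polynomial method and a hybrid argument.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\dtv$ for the total variation distance. A distribution is \emph{$\epsilon$-far} from a property if its distance to every distribution with the property is at least $\epsilon$. The \emph{histogram} of a sequence of samples lists how often each element occurs. For real $w$, let $w^+=\max(w,0)$ and $w^-=\max(-w,0)$.

\paragraph{Bigness and monotonicity.}
A distribution $p$ over $[n]$ is \emph{$T$-big} if $\min_i p(i)\ge T$. The \emph{matching} poset consists of $n$ disjoint pairs $a_i\prec b_i$, and the \emph{hypercube} is $\{0,1\}^d$ with the coordinatewise order.

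\begin{defn}
An \emph{$\epsilon$-tester} for a property receives independent samples from an unknown distribution $p$. With probability at least $2/3$, it accepts if $p$ has the property, and rejects if $p$ is $\epsilon$-far from it.
\end{defn}

\paragraph{The Poisson integral formula.}
For $0<r<1$, let $Z_r=e^{\mathrm{i}\theta}$ be the random point of the unit circle whose angle has density
\[
\frac1{2\pi}\cdot\frac{1-r^2}{|1-re^{\mathrm{i}\theta}|^2}
=\frac1{2\pi}\sum_{k\in\mathbb{Z}}r^{|k|}e^{\mathrm{i}k\theta}.
\]
Integrating term by term gives $\E[Z_r^k]=r^k$ for all $k\ge0$. Hence every function $h$ that is analytic on a disc $|z|<\rho$ with $\rho>1$ satisfies, by its power series,
\begin{equation}\label{eq:mean}
\E[h(Z_r)]=h(r).
\end{equation}

\section{Overview of the Proof}

We prove the main theorem of \cite{AGPRY19} in the following form. We have not tried to optimize the constants $\epsilon_0=10^{-16}$ and $c=10^{-9}$.

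\begin{restatable*}{theorem}{mainLB}\label{thm:main}
Let $n,L\ge1$ be integers, let $1/n\le\epsilon\le\epsilon_0$, and put $t=\ln(1/\epsilon)$. There are two distributions $\FF^+$ and $\FF^-$ over probability distributions on $[n]$ such that:
\begin{enumerate}
\item Every $p$ drawn from $\FF^+$ is $1/(2n)$-big.
\item Every $p$ drawn from $\FF^-$ vanishes on at least $2\epsilon n$ elements, and is $\epsilon$-far from $1/(2n)$-big.
\item Let $s\le c\,n^{1-1/L}t^2/L$ be a positive integer, and let $\Sam^\pm$ be the law of $s$ independent samples from a single $p$ drawn from $\FF^\pm$. Then $\dtv(\Sam^+,\Sam^-)\le0.01$.
\item In both families, all probabilities are at most $\pmax=128\max\{1,L^2/t^2\}/n$.
\end{enumerate}
\end{restatable*}

\begin{remark}
To recover the statement in \cite{AGPRY19}, take $\beta=2$ and pass from the samples to their histograms, which cannot increase the distance. If $\epsilon=\Omega(1/n)$ is smaller than $1/n$, use the instance for $\epsilon=1/n$. The bound on $\pmax$ is printed there without the maximum with $1$, but the proof there requires $L=\Omega(t)$, and in that range the two bounds agree. For smaller $L$ the maximum is necessary, because some element has probability at least $1/n$.
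\end{remark}

\paragraph{Constructing the priors.}
Each element receives an independent weight, and $p$ is proportional to the weights. In the big case the weights lie in $[1,\lambda]$. In the far case a $\delta$ fraction of them are zero. To match $L$ moments, we need a signed measure on $[1,\lambda]$ that polynomials of degree $L$ cannot distinguish from a mass $\delta$ at zero. Equation~\eqref{eq:mean} has this shape: analytic functions cannot distinguish a measure on the circle from a mass at $r$. We therefore use a map $X$ that sends the circle into $[1,\lambda]$ and sends $r$ to $0$. This gives $\lambda\approx(1-r)^{-2}$ and $\delta\approx r^L$. To make $\delta$ a large multiple of $\epsilon$, we take $1-r\approx t/L$, and so $\lambda\approx L^2/t^2$.

\paragraph{Hiding the prior.}
To sample from $p$, propose a uniform element and accept it with probability equal to its weight divided by $\lambda$. About $Ln^{1-1/L}$ proposals can be made before any element is proposed more than $L$ times, and until then the two priors behave identically. About a $1/\lambda$ fraction of the proposals are accepted. This leaves $Ln^{1-1/L}/\lambda\approx n^{1-1/L}t^2/L$ samples.

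\section{The Lower Bound for Testing Bigness}

Let $V$ be a random variable with values in $[0,\lambda]$. The \emph{process with prior $V$} has two steps.
\begin{itemize}
\item \textbf{Step 1:} Draw the \emph{weights} $V_1,\dots,V_n$ as independent copies of $V$.
\item \textbf{Step 2:} In each of an infinite sequence of rounds, \emph{propose} a uniformly random $i\in[n]$, and toss a coin that shows heads with probability $V_i/\lambda$. On heads, \emph{output} $i$.
\end{itemize}
Given weights that are not all zero, the outputs are independent samples from the distribution $p(i)=V_i/\sum_jV_j$. The \emph{transcript} of the process records the proposals and the outcomes of the tosses.

\mainLB

\begin{proof}
We use two lemmas, which are proved in Sections~\ref{sec:priors} and~\ref{sec:coins}. The first supplies the priors.

\begin{lemma}\label{lem:priors}
Let $L\ge1$ be an integer, $0<r<1$, $0<\eta\le1/2$, and $\lambda=4/(1-r)^2$. There are random variables $V\in[1,\lambda]$ and $V'\in\{0\}\cup[1,\lambda]$ with the same first $L$ moments such that
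\[
\E|V-1|\le2\eta,\qquad \E|V'-1|\le2\eta,\qquad \Pr[V'=0]\ge\eta r^L/4.
\]
\end{lemma}

The second says that a short transcript does not reveal which prior was used.

\begin{lemma}\label{lem:coins}
Let $V,V'\in[0,\lambda]$ have the same first $L$ moments. Then the transcripts of the first $m$ rounds of the processes with priors $V$ and $V'$ are at total variation distance at most $n\left(\frac{em}{nL}\right)^L$.
\end{lemma}

\noindent\textbf{Parameters.}
We may assume that $L\ge\lfloor t\rfloor$. Indeed, raising a smaller $L$ to $\lfloor t\rfloor\le\ln n$ leaves $\pmax$ unchanged, and it only enlarges the range of $s$, since $xn^{1/x}$ is decreasing on $(0,\ln n]$. In particular, $L\ge t/2$.

Apply Lemma~\ref{lem:priors} with $\eta=1/4000$ and $r=1-t/(4L)\ge1/2$. Since $1-x\ge e^{-2x}$ on $[0,1/2]$, we have $r^L\ge\sqrt\epsilon$. Using $\epsilon\le\epsilon_0$, we get
\[
\lambda=\frac{64L^2}{t^2},\qquad
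\Pr[V'=0]\ge\frac{\sqrt\epsilon}{16000}\ge4000\,\epsilon.
\]

\noindent\textbf{The two families.}
Consider the following events about the weights:
\[
E=\Bigl\{\sum_i|V_i-1|\le\frac n2\Bigr\},\qquad
E'=\Bigl\{\sum_i|V'_i-1|\le\frac n2\ \text{ and }\ |\{i:V'_i=0\}|\ge2\epsilon n\Bigr\}.
\]
By Markov's inequality, each sum exceeds $n/2$ with probability at most $4\eta=0.001$. The number of zeros among the $V'_i$ is binomial with mean $\mu\ge4000\epsilon n\ge4000$. By Chebyshev's inequality, it is below $\mu/2$ with probability at most $4/\mu\le0.001$. Thus each of $E$ and $E'$ fails with probability at most $0.002$.

Let $\FF^+$ be the law of $p$ under the prior $V$ conditioned on $E$, and let $\FF^-$ be its law under the prior $V'$ conditioned on $E'$. On either event the total weight lies in $[n/2,3n/2]$. So every nonzero probability lies in $[2/(3n),2\lambda/n]$, which proves Items~1 and~4. On $E'$, the distribution $p$ vanishes on a set of at least $2\epsilon n$ elements. Every $1/(2n)$-big distribution gives this set mass at least $\epsilon$, which proves Item~2.

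\medskip
\noindent\textbf{Indistinguishability.}
Let $m=\lfloor2000\lambda s\rfloor\le128000\,c\,Ln^{1-1/L}$. Run the process with prior $V$, without conditioning, for $m$ rounds. Let $R$ be the sequence of its first $s$ outputs, or $\bot$ if there are fewer. Define $R'$ from $V'$ in the same way. Both are obtained by applying the same function to the transcript, so Lemma~\ref{lem:coins} gives
\[
\dtv(R,R')\le(128000\,ec)^L\le0.001.
\]
Now fix any weights in $E$. Each round produces an output with probability at least $1/(2\lambda)$, so the expected number of rounds until the $s$-th output is at most $2\lambda s$. By Markov's inequality, more than $m$ rounds are needed with probability at most $0.001$. Hence the law of $R$ given $E$ is within $0.001$ of $\Sam^+$. Removing the conditioning changes this law by at most $0.002$, so $\dtv(R,\Sam^+)\le0.003$. Likewise $\dtv(R',\Sam^-)\le0.003$. The triangle inequality gives $\dtv(\Sam^+,\Sam^-)\le0.007$, which proves Item~3.
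\end{proof}

\begin{corollary}\label{cor:big}
For $1/n\le\epsilon\le\epsilon_0$, every $\epsilon$-tester for $1/(2n)$-bigness over $[n]$ needs $\Omega(n\log^2(1/\epsilon)/\log n)$ samples.
\end{corollary}

\begin{proof}
Take $L=\lceil\ln n\rceil$, so that $n^{1-1/L}\ge n/e$. A tester that uses $s\le cnt^2/(eL)$ samples would accept with probability at least $2/3$ under $\Sam^+$ and at most $1/3$ under $\Sam^-$. This contradicts Item~3.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:priors}}\label{sec:priors}

\begin{proof}
Define
\[
X(z)=\frac{(1-rz)(1-r/z)}{(1-r)^2},\qquad
g(z)=\eta\,z^L\,\frac{(1-r)^2}{(1-rz)^2}.
\]
On the unit circle we have $X(z)=|1-rz|^2/(1-r)^2\in[1,\lambda]$ and $|g(z)|=\eta/X(z)$. At the point $r$ we have
\[
X(r)=0,\qquad \delta:=g(r)=\frac{\eta r^L}{(1+r)^2}\in\Bigl[\frac{\eta r^L}4,\ \eta\Bigr].
\]
Let $f$ be a real polynomial of degree at most $L$. Then $z^Lf(X(z))$ is a polynomial in $z$, so $h(z)=g(z)f(X(z))$ is analytic for $|z|<1/r$. Put $Y=X(Z_r)$ and $w=\operatorname{Re}g(Z_r)$. The real part of \eqref{eq:mean} reads
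\begin{equation}\label{eq:key}
\E[w\,f(Y)]=\delta\,f(0).
\end{equation}
Given $Z_r$, let
\[
V=\begin{cases}Y&\text{with probability }w^+,\\ 1&\text{otherwise,}\end{cases}
\qquad\quad
V'=\begin{cases}Y&\text{with probability }w^-,\\ 0&\text{with probability }\delta,\\ 1&\text{otherwise.}\end{cases}
\]
These are well defined because $|w|+\delta\le2\eta\le1$, and we have $\Pr[V'=0]=\delta$. For $1\le j\le L$, take $f(x)=x^j-1$. As $f(1)=0$, Equation~\eqref{eq:key} gives
\[
\E[V^j]-\E[{V'}^j]=\E[w^+f(Y)]-\E[w^-f(Y)]-\delta f(0)=0.
\]
Finally, $|w|\,Y\le\eta$, so $\E|V-1|$ and $\E|V'-1|$ are both at most $\E[|w|\,Y]+\delta\le2\eta$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:coins}}\label{sec:coins}

\begin{proof}
The proposals are independent of the weights and have the same law in both processes. Fix a sequence of $m$ proposals. Under the prior $V$, a given sequence of outcomes in which element $i$ receives $k_i$ heads and $\ell_i$ tails has probability
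\[
\prod_{i=1}^n\E\bigl[(V/\lambda)^{k_i}(1-V/\lambda)^{\ell_i}\bigr].
\]
If no element is proposed more than $L$ times, each factor is the expectation of a polynomial of degree at most $L$. The product is then the same under $V'$. So the distance between the transcripts is at most the probability that some element is proposed more than $L$ times. By a union bound over the element and $L$ of its rounds, this is at most
\[
n\binom mL n^{-L}\le n\Bigl(\frac{em}{nL}\Bigr)^L.\qedhere
\]
\end{proof}

\section{Consequences for Monotonicity}\label{sec:mon}

The proof of the main theorem is now complete. The reductions in this section are those of \cite{AGPRY19}, up to small changes, and we state their common part once.

\begin{lemma}\label{lem:reduce}
Let $n,\epsilon,s,\pmax$ be as in Theorem~\ref{thm:main}, and let $T=1/(2n)$. Consider a poset that contains $n$ disjoint pairs $a_i\prec b_i$. Fix nonnegative weights, with sum $W-1$, on all vertices other than the $b_i$, such that each $a_i$ has weight $T$. For a distribution $p$ over $[n]$, form $q_p$ by giving $b_i$ the weight $p(i)$ and dividing all weights by $W$. Suppose that $q_p$ is monotone whenever $T\le p(i)\le\pmax$ for all $i$. Then every $\epsilon/(2W)$-tester for monotonicity needs more than $sW/100$ samples.
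\end{lemma}

\begin{proof}
If $p$ is drawn from $\FF^+$, then $q_p$ is monotone. If $p$ is drawn from $\FF^-$, then at least $2\epsilon n$ pairs have $q_p(a_i)=T/W$ and $q_p(b_i)=0$. On each such pair, any monotone distribution differs from $q_p$ by at least $T/W$ in $\ell_1$-distance. So $q_p$ is $\epsilon/(2W)$-far from monotone.

A sample from $q_p$ is a relabeled sample from $p$ with probability $1/W$, and otherwise comes from a fixed distribution. By Markov's inequality, generating at most $sW/100$ samples from $q_p$ takes more than $s$ samples from $p$ with probability at most $0.01$. This event is independent of $p$ and of its samples. By Item~3, the two cases are within distance $0.02$.
\end{proof}

\subsection{Testing monotonicity over a matching}

\begin{corollary}
For $1/n\le\epsilon\le\epsilon_0/3$, every $\epsilon$-tester for monotonicity over the matching with $n$ edges needs $\Omega(n\log^2(1/\epsilon)/\log n)$ samples.
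\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:reduce} with $3\epsilon$ in place of $\epsilon$ and with $L=\lceil\ln n\rceil$. Here $W=3/2$.
\end{proof}

\subsection{Testing monotonicity over a hypercube}

\begin{corollary}\label{cor:cube}
Let $N=2^d$ with $d\to\infty$. An $\epsilon$-tester for monotonicity over $\{0,1\}^d$ needs $\Omega(Nd)$ samples for some $\epsilon=\Theta(d^{-2.5})$. It needs $N^{1-O(\epsilon^{2/5})}$ samples for every sufficiently small constant $\epsilon$.
\end{corollary}

\begin{proof}
Fix $k$ and let $n=\binom{d-1}k$. Use the pairs $(x,0)\prec(x,1)$, where $x\in\{0,1\}^{d-1}$ has exactly $k$ ones. Give both $(x,0)$ and $(x,1)$ weight $0$ if $x$ has fewer than $k$ ones, and weight $\pmax$ if it has more. The hypothesis of Lemma~\ref{lem:reduce} holds, with
\[
W=\frac32+2\pmax\sum_{j>k}\binom{d-1}j.
\]
We apply the lemma with distance $\epsilon_0$ and the largest allowed $s$.

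For the first bound, take $k=\lfloor(d-1)/2\rfloor$ and $L=\lceil\ln n\rceil$. Then $n=\Theta(N/\sqrt d)$, $s=\Theta(N/d^{1.5})$ and $W=\Theta(d^{2.5})$.

For the second, take a constant $L\ge16$, and let $\alpha=1/\sqrt L$ and $k=\lceil(1/2+\alpha)(d-1)\rceil$. From level $k$ on, consecutive binomial coefficients have ratio at most $(1-2\alpha)/(1+2\alpha)$. So the sum above is at most $n/(4\alpha)$, and $W=O(L^2/\alpha)=O(L^{2.5})$. The binary entropy of $1/2+\alpha$ is at least $1-4\alpha^2$. Hence $n\ge N^{1-4/L-o(1)}$, and $s\ge N^{1-5/L}$ for large $d$. Now choose $L=\Theta(\epsilon^{-2/5})$ so that $\epsilon_0/(2W)\ge\epsilon$.
\end{proof}

\begin{remark}
In \cite{AGPRY19}, the second bound is stated with $\sqrt\epsilon$ in place of $\epsilon^{2/5}$. The derivation there treats the factor $1/\alpha$ in $W$ as a constant, although $\alpha$ must shrink with $\epsilon$. Keeping this factor, we obtain only the exponent $2/5$, and we do not claim the stronger one. The difference arises in the embedding and does not involve Theorem~\ref{thm:main}.
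\end{remark}

\end{document}
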